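\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{procedure}[theorem]{Procedure}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}[\text{#1}]}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\chiDP}{\chi_{\mathrm{DP}}}

\title{A common extension of the theorems of Kahn and Molloy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vu conjectured that graphs of maximum degree $\Delta$ and codegree $t=\Omega(\Delta)$ have list chromatic number at most $(1+o(1))t$. Such a bound cannot hold for $t=o(\Delta/\log\Delta)$. We prove a single bound that covers both sides of this threshold. If adjacent vertices of $G$ have at most $t$ common neighbors, and any three vertices spanning one or two edges have at most $\mu\le\Delta/\log^{\omega(1)}\Delta$ common neighbors, then
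\[
\chi_\ell(G)\le(1+o(1))\Big(t+\frac{\Delta}{\log(\Delta/\mu)}\Big).
\]
In particular, every diamond-free graph satisfies $\chi_\ell\le(1+o(1))(\omega+\Delta/\log\Delta)$. We deduce this from a theorem on independent transversals. That theorem contains, with their leading constants, Molloy's theorem on triangle-free graphs, Kahn's theorem on linear hypergraphs, and the results toward Vu's conjecture of Kelly, K\"uhn and Osthus and of Bradshaw, Dhawan, Methuku and Wigal. The proof is a nibble in which degrees are not required to be concentrated.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on coloring sparse graphs and line graphs}

Two lines of work bound the list chromatic number $\chi_\ell$ of a graph well below its maximum degree $\Delta$.

The first concerns graphs with few triangles, where the answer has order $\Delta/\log\Delta$. Following Shearer's bound~\cite{Shearer} on the independence number, Kim~\cite{Kim} proved $\chi_\ell\le(1+o(1))\Delta/\log\Delta$ for graphs of girth at least five, and Johansson~\cite{Johansson} obtained the same order for triangle-free graphs. Molloy~\cite{Molloy} showed that Kim's constant is valid for all triangle-free graphs, and Bernshteyn~\cite{Bernshteyn} extended this to the correspondence chromatic number $\chiDP$. The constant cannot be lowered below $1/2$~\cite{Bollobas}. A recent manuscript~\cite{OpenAI} obtains the order $\Delta/\log\Delta$ whenever a fixed clique is forbidden.

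The second line concerns graphs built from large cliques, where the answer is governed by the size of those cliques. Kahn~\cite{Kahn} proved that a linear hypergraph with maximum degree $D$ and edges of bounded size has list chromatic index $(1+o(1))D$. Its line graph has maximum degree $O(D)$, and a positive proportion of the pairs in a neighborhood may be adjacent.

\subsection{Vu's conjecture}

The \emph{codegree} of a set of vertices is its number of common neighbors. Vu proposed that Kahn's theorem has nothing to do with line graphs beyond their codegrees.

\begin{conjecture}[Vu~\cite{Vu}]\label{conj:vu}
Fix $\zeta,\eps>0$ and let $\Delta$ be large. If $G$ has maximum degree at most $\Delta$ and all pairs have codegree at most $\zeta\Delta$, then $\chi_\ell(G)\le(\zeta+\eps)\Delta$.
\end{conjecture}

For the chromatic number, Hurley, de Joannis de Verclos and Kang~\cite{HJK} treated $\zeta$ close to $1$, and Cook, Kang, Robinson and Zwaneveld~\cite{CKRZ} settled the claw-free case. Kelly, K\"uhn and Osthus~\cite{KKO} proved $\chiDP\le(1+o(1))D$ for unions of graphs of maximum degree $D$ that are \emph{nearly disjoint} (any two share at most one vertex), provided that each vertex lies in a bounded number of them. Bradshaw, Dhawan, Methuku and Wigal~\cite{BDMW} proved $\chi_\ell\le(1+o(1))\Delta/\log\Delta$ when all $s$-sets have codegree at most $\Delta/\log^{16s}\Delta$, and deduced $\chi=O(\zeta^{1/32}\Delta)$ in the setting of Conjecture~\ref{conj:vu}.

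The two lines of work meet at codegree $t\approx\Delta/\log\Delta$, since below this order random regular graphs rule out the bound $(1+o(1))t$; see~\cite{CKRZ}. Our first theorem shows, under one further hypothesis, that the two costs at worst add. Call a set of three vertices an \emph{open triple} if it spans exactly one or two edges.

\begin{theorem}\label{thm:triples}
For every $\eps>0$ there are $C$ and $\Delta_0$ such that the following holds for $\Delta\ge\Delta_0$, $t\ge0$ and $1\le\mu\le\Delta/\log^C\Delta$. Let $G$ have maximum degree at most $\Delta$. If adjacent pairs have codegree at most $t$ and open triples have codegree at most $\mu$, then
\[
\chi_\ell(G)\le(1+\eps)\Big(t+\frac{\Delta}{\log(\Delta/\mu)}\Big).
\]
\end{theorem}

Nothing is assumed about non-adjacent pairs. Molloy's theorem is the case $t=0$, $\mu=1$. Kahn's theorem for linear hypergraphs with edges of size at most $k$ is the case $t=D+k^2$, $\mu=2k^2$, $\Delta=kD$. Theorem~\ref{thm:triples} confirms Conjecture~\ref{conj:vu} whenever non-adjacent pairs have codegree at most $\Delta/\log^C\Delta$, because every open triple contains such a pair.

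If $\mu\le\Delta^{1-\Omega(1)}$, the theorem gives $\chi_\ell\le(1+o(1))t$ in the whole range $t\gg\Delta/\log\Delta$, and cliques show that this is sharp. If $\mu=\Delta^{o(1)}$, then cliques and graphs of large girth~\cite{Bollobas} show that the bound is within a factor $3+o(1)$ of the truth for every $t<\Delta$.

We do not prove Conjecture~\ref{conj:vu} in full: our argument needs the hypothesis on open triples. We do not know whether $\chi_\ell\le(1+o(1))(t+\Delta/\log\Delta)$ holds without it.

The method gives two further results for correspondence coloring. A graph is \emph{diamond-free} if it has no induced copy of $K_4$ minus an edge.

\begin{corollary}\label{cor:diamond}
Every diamond-free graph with maximum degree $\Delta$ and clique number $\omega$ satisfies $\chiDP\le(1+o(1))(\omega+\Delta/\log\Delta)$ as $\Delta\to\infty$.
\end{corollary}

\begin{corollary}\label{cor:union}
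Let $G$ be a union of nearly disjoint graphs of maximum degree at most $D$, with each vertex in at most $k=D^{o(1)}$ of them. Then $\chiDP(G)\le(1+o(1))D(1+k/\log D)$ as $D\to\infty$.
\end{corollary}

Thus the bound of~\cite{KKO} persists for $k=o(\log D)$. This is the range in which Alon, Bollob\'as, Kim and Vu~\cite{ABKV} found nearly perfect covers of $k$-uniform hypergraphs.

\subsection{Proof overview}

A \emph{cover} is a graph $H$ with a partition of $V(H)$ into independent sets, called \emph{parts}, such that no vertex has two neighbors in one part. An \emph{independent transversal} is an independent set with one vertex in each part. We say that $H$ is a cover \emph{of $G$} if the parts are indexed by $V(G)$ and edges run only between parts indexed by adjacent vertices. Then $\chiDP(G)$ is the least $q$ such that every cover of $G$ with parts of size $q$ has an independent transversal, and $\chi_\ell(G)\le\chiDP(G)$.

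\begin{definition}\label{def:layered}
A graph $H$ of maximum degree at most $\Delta$ is \emph{$(\Delta,t,\mu,s)$-layered} if it is the edge-disjoint union of spanning subgraphs $H_1,H_2,\dots$, called \emph{layers}, with the following properties.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} For every $i$ and all vertices $a,w$, at most $\mu$ vertices $u$ satisfy $au\in E(H_i)$ and $uw\in E(H)\setminus E(H_i)$.
\item\label{L2} Every edge lies in at most $\mu$ triangles that are not contained in a layer.
\item\label{L3} Every layer, viewed as a graph on its own, has one of three types:
\begin{enumerate}[label=(\Alph*)]
\item its maximum degree is at most $t$;
\item adjacent pairs have codegree at most $t$, and open triples have codegree at most $\mu$;
\item all $s$-sets have codegree at most $\Delta/\log^{12s}\Delta$.
\end{enumerate}
\end{enumerate}
\end{definition}

Conditions \ref{L1} and \ref{L2} are vacuous when there is only one layer. All of the results above follow from the next theorem.

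\begin{theorem}\label{thm:main}
For all $s\ge2$ and $\eps>0$ there are $C$ and $\Delta_0$ such that the following holds for $\Delta\ge\Delta_0$, $t\ge0$ and $1\le\mu\le\Delta/\log^C\Delta$. Every $(\Delta,t,\mu,s)$-layered cover whose parts have size at least
\[
(1+\eps)\Big(t+\frac{\Delta}{\log(\Delta/\mu)}\Big)
\]
has an independent transversal.
\end{theorem}

Here $\Delta$ bounds the degrees of the cover, so this is a color-degree statement. A single layer of type (A) gives the theorem of Reed and Sudakov~\cite{RS}. A single layer of type (C) gives the main theorem of~\cite{BDMW} for arbitrary covers. A single layer of type (B) with $t=0$ gives the bound $(1+o(1))\Delta/\log\Delta$ for triangle-free covers; compare~\cite{CK} and the constant $4$ in~\cite{ABD2}.

We prove Theorem~\ref{thm:main} by a weighted nibble in the style of Johansson~\cite{Johansson}. Vertices are activated at a rate equal to their weight. The neighbors of active vertices lose their weight, and all other weights grow to compensate. To keep weights small, we give each vertex a budget $B$ for the growth of the logarithm of its weight. A vertex whose neighborhood has weight $d$ spends this budget at rate $d$.

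Two things can make $d$ large. The first is triangles, which cause an upward drift. We keep the weight of the common neighborhood of an edge essentially below $1/h$, where $h$ is a clock running down at unit speed, so the drift is at most about $d/h$. The second is four-cycles, because of which $d$ need not be concentrated at all. We deal with both through the function
\[
\varphi(B,d,h)=\Big(\frac1h+\frac dB\Big)^{-1},
\]
which serves as a lower bound for the expected remaining lifetime of a vertex. It is convex in $d$, so fluctuations of $d$ do no harm on average. Under the worst possible drift it decreases at most at unit speed (Lemma~\ref{lem:phi}). With initial weights $1/F$ we have $1/h\approx t/F$ and $d/B\approx\Delta/(F\log(\Delta/\mu))$. The process needs $\varphi\ge1$ at the start, and this produces the sum in Theorem~\ref{thm:main}.

Combining compensated weights with a convex function of the degree is an idea of Martinsson and Steiner~\cite{MS}, who built on~\cite{Shearer} and used it for fractional coloring of triangle-free graphs; see also~\cite{DDMNS}. The ingredients added here are the clock $h$, which admits large cliques, and a way of running the process for all colors simultaneously until every part is finished. For layers of type (C) we follow~\cite{ABD1,BDMW} in ignoring the few vertices that have many neighbors in a set under consideration. A treatment of collisions similar to the one in Lemma~\ref{lem:conc} appears in~\cite{OpenAI}.

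\subsection{Structure of the paper}

Section~\ref{sec:prelim} lists our tools, and Section~\ref{sec:deduce} deduces Theorem~\ref{thm:triples} and the corollaries from Theorem~\ref{thm:main}. Section~\ref{sec:procedure} defines one round of the nibble and states what it achieves. That statement is proved in Section~\ref{sec:nibble} and iterated in Section~\ref{sec:iterate}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and logarithms are natural. For a weight function $x$ we write $x(S)=\sum_{v\in S}x_v$. Besides Hoeffding's inequality, we use two standard probabilistic tools.

\begin{lemma}[Lov\'asz Local Lemma~\cite{EL}]\label{lem:LLL}
Suppose that each event in a finite family has probability at most $\pi$ and is mutually independent of all but at most $D$ of the others, where $D\ge1$. If $4\pi D\le1$, then with positive probability no event in the family occurs.
\end{lemma}

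\begin{lemma}[Bounded differences with variance; see~\cite{McDiarmid,Warnke}]\label{lem:BD}
Let $Z$ be a function of independent Bernoulli variables with means $\pi_w$. Suppose that changing the variable indexed by $w$ changes $Z$ by at most $c_w$. Then, for $y>0$,
\[
\Pr(Z\ge\E Z+y)\le\exp\Big(-\frac{y^2}{2\sum_w\pi_wc_w^2+\frac23y\max_wc_w}\Big).
\]
\end{lemma}

For $B\ge0$ and $d,h>0$, put $\varphi(B,d,h)=Bh/(B+dh)$. This function is at most $\min\{h,B/d\}$. It is increasing in $B$, and it is non-increasing and convex in $d$, with $\partial\varphi/\partial d=-\varphi^2/B$ when $B>0$.

\begin{lemma}\label{lem:phi}
If $0<\eta<\min\{h,B/d\}$, then
\[
\varphi\Big(B-\eta d,\ \frac{dh}{h-\eta},\ h-\eta\Big)\ge\varphi(B,d,h)-\eta.
\]
\end{lemma}

\begin{proof}
Put $y=B/d$, so that $\varphi(B,d,h)=yh/(y+h)$. The left-hand side equals
\[
\Big(\frac1{h-\eta}+\frac{h}{(y-\eta)(h-\eta)}\Big)^{-1}
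=\frac{(y-\eta)(h-\eta)}{y+h-\eta}=\frac{yh}{y+h-\eta}-\eta.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:triples} and the corollaries}\label{sec:deduce}

\begin{proof}[Proof of Theorem~\ref{thm:triples}]
Given a list assignment $L$, form the cover $H$ with parts $\{v\}\times L(v)$, in which $(u,c)$ is adjacent to $(v,c)$ whenever $uv\in E(G)$. It is a disjoint union of induced subgraphs of $G$, one for each color. Hence it is layered with a single layer of type (B). Its independent transversals are the proper $L$-colorings of $G$, so Theorem~\ref{thm:main} applies.
\end{proof}

Suppose that $G$ is layered with all layers of type (A), and let $H$ be a cover of $G$. Assign each edge of $H$ to the layer of its projection to $G$. The projection is injective on every neighborhood, so $H$ inherits \ref{L1}--\ref{L3} with the same parameters. Thus Theorem~\ref{thm:main} bounds $\chiDP(G)$.

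\begin{proof}[Proof of Corollary~\ref{cor:diamond}]
Each edge of a diamond-free graph lies in a unique maximal clique. Take the edge sets of these cliques as layers. Every triangle lies in a layer, and a vertex outside a maximal clique has at most one neighbor in it. So we may take $t=\omega$ and $\mu=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:union}]
Take the edge sets of the given graphs $G_i$ as layers. Each graph $G_j\ne G_i$ containing a vertex $w$ has at most one vertex in $G_i$, so the count in \ref{L1} is at most $k$. Now let $abw$ be a triangle not contained in a layer. Only one $G_i$ contains both $a$ and $b$, so $aw$ and $bw$ lie in different layers, and these two layers determine $w$. Hence the count in \ref{L2} is at most $k^2$. Take $\Delta=kD$, $t=D$ and $\mu=k^2$.
\end{proof}

\section{The coloring procedure}\label{sec:procedure}

Fix $s$, $\eps\le1$ and a cover $H$ as in Theorem~\ref{thm:main}. We may assume $t\le\Delta$. Put $\gamma=\eps/20$, $C=30s/\gamma$ and $\Lambda=\log\Delta$. Asymptotic notation refers to $\Delta\to\infty$ with $s$ and $\eps$ fixed, and is uniform in everything else. Define
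\begin{gather*}
B_0=\log(\Delta/\mu)-30s\log\Lambda,\qquad t_0=t+\frac{\gamma\Delta}{B_0},\qquad F=t_0+\frac{\Delta}{B_0},\qquad h_0=\frac F{t_0},\\
p^*=\frac{e^{B_0}}F,\qquad x^*=\Lambda^9p^*,\qquad K=\frac\Lambda\gamma,\qquad\delta=\Lambda^{-6},\qquad\eta=(1+\gamma)\delta.
\end{gather*}
Then $(1-\gamma)\log(\Delta/\mu)\le B_0\le\Lambda$ and $B_0\to\infty$. Consequently
\begin{equation}\label{eq:params}
F\ge\Delta/\Lambda,\qquad t_0\ge t+2,\qquad1\le h_0\le1+1/\gamma,\qquad\mu x^*\le\Lambda^{10-30s}\le\Lambda^{-25s}.
\end{equation}
Also $F\le(1+3\gamma)(t+\Delta/\log(\Delta/\mu))$, so every part has at least $q=\lceil(1+8\gamma)F\rceil$ vertices. Definition~\ref{def:layered} passes to induced subgraphs, so we may assume that every part has size exactly $q$. Note that $q\le3\Delta$.

Write $N(v)$ for the neighborhood of $v$ in $H$, and $N_i(v)$ and $N_i[v]$ for its open and closed neighborhoods in $H_i$. Let $P(v)$ be the part containing $v$. Fix a type for each layer. We track the weights of two kinds of sets.
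\begin{itemize}
\item A \emph{block} is a set $N_i(a)$ with $H_i$ of type (A), or a set $N_i[a]\cap N_i[b]$ with $H_i$ of type (B) and $ab\in E(H_i)$. Blocks have size at most $t+2$.
\item A \emph{small block} is a set $N_i(a_1)\cap\dots\cap N_i(a_s)$ with $H_i$ of type (C) and $a_1,\dots,a_s$ distinct.
\end{itemize}
Each of these sets lies in a closed neighborhood, so it meets every part at most once. For a block $Q$ of $H_i$ and $u\in Q$, define a block $Q[u]$ by $Q[u]=N_i(u)$ in type (A) and $Q[u]=Q$ in type (B).

\begin{lemma}\label{lem:blocks}
For every block $Q$ and vertex $w$, at most $4\mu$ vertices $u\in Q$ satisfy $w\in N(u)\setminus Q[u]$.
\end{lemma}

\begin{proof}
In type (A) this is \ref{L1}. In type (B) we may assume $w\notin Q=N_i[a]\cap N_i[b]$, so that $\{a,b,w\}$ is an open triple of $H_i$. Then $w$ is joined to $Q\setminus\{a,b\}$ by at most $\mu$ edges of $H_i$, and by at most $\mu$ other edges according to \ref{L1}. The count is at most $2\mu+2$.
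\end{proof}

A \emph{state} consists of
\begin{itemize}
\item a set $\cU$ of parts, with a number $r_P\in[\Lambda^{-9},1]$ for each $P\in\cU$;
\item weights $p_v\in\{0\}\cup[1/F,p^*]$ that vanish outside the parts in $\cU$;
\item numbers $h\in(0,h_0]$ and $\kappa\ge\Lambda^{1-12s}$.
\end{itemize}
The parts in $\cU$ are those that still need a vertex, and $r_P$ tracks the chance that $P$ has lasted this long. Call $v$ \emph{alive} if $p_v>0$. Put $x_v=p_v/r_{P(v)}\le x^*$ if $v$ is alive, and $x_v=0$ otherwise. For alive $v$ and for $P\in\cU$, define
\begin{gather*}
d_v=1+x(N(v)),\qquad B_v=\log(p^*/p_v),\qquad\varphi_v=\varphi(B_v,d_v,h),\\
\sigma_P=\sum_{v\in P}p_v,\qquad\Phi_P=\sum_{v\in P}p_v\max\{\varphi_v-\gamma,0\},\\
\lambda_P=\delta x(P)=\frac{\delta\sigma_P}{r_P},\qquad a_P=(1-\gamma)\min\{\lambda_P,1\}.
\end{gather*}
Sums over a part run over its alive vertices. The state is \emph{good} if
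\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $x(Q)\le1/h$ for every block $Q$, and $x(Q)\le\kappa$ for every small block $Q$;
\item\label{G2} $\kappa\le\Lambda^{2-12s}$, and every $P\in\cU$ satisfies $\sigma_P\le2$ and $\Phi_P\ge\gamma$.
\end{enumerate}
It is \emph{pruned} if $\varphi_v>\gamma$ for every alive $v$. Since $B_v\le B_0\le\Lambda$, a pruned good state with $\cU\ne\emptyset$ satisfies
\begin{equation}\label{eq:pruned}
h>\gamma,\qquad\text{and}\qquad d_v<B_v/\gamma\le K\quad\text{for every alive }v.
\end{equation}

\begin{procedure}\label{proc}
Start from a pruned good state with $\cU\ne\emptyset$.
\begin{enumerate}
\item Make each vertex $v$ \emph{active} independently with probability $1-e^{-\delta x_v}$. A vertex is \emph{free} if it has no active neighbor.
\item A part of $\cU$ is \emph{finished} if it contains an active free vertex. Select one such vertex in each finished part, and let $\cU'$ be the set of unfinished parts of $\cU$.
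\item Put $\tilde p_v=p_ve^{\delta x(N(v))}\ind{$v$ is free}$. Let $p'=\tilde p$ on the parts in $\cU'$, and $p'=0$ elsewhere.
\item Put $r'_P=r_Pe^{-a_P}$ for $P\in\cU'$, and put $h'=h-\eta$ and $\kappa'=(1+\delta)\kappa$.
\end{enumerate}
\end{procedure}

The selected vertices are alive and pairwise non-adjacent, and $p'$ vanishes on their neighbors. Primes denote quantities computed from the output.

\begin{lemma}\label{lem:nibble}
For large $\Delta$, with positive probability the output of Procedure~\ref{proc} is a state that satisfies \ref{G1} and in which every $P\in\cU'$ has
\[
\sigma'_P\le\sigma_P+\frac\delta\Lambda\qquad\text{and}\qquad\Phi'_P\ge\Phi_P-\eta\sigma_P-\frac{3h_0\delta}\Lambda.
\]
\end{lemma}

\section{Proof of Lemma~\ref{lem:nibble}}\label{sec:nibble}

Call a part $P\in\cU$ \emph{due} if $\lambda_P\ge\Lambda^2$, and \emph{ordinary} otherwise. A vertex is \emph{ordinary} if it is alive and its part is ordinary. A set is \emph{quiet} if it has no active vertex. An event is \emph{rare} if it has probability at most $e^{-\Lambda^2/2}$.

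For a part $P$, the closed neighborhoods of the vertices of $P$ are pairwise disjoint. By \eqref{eq:pruned}, a vertex $v$ is active and free with probability at least $(1-e^{-\delta x_v})e^{-\delta K}\ge\delta x_v/2$. So $P$ is unfinished with probability at most $e^{-\lambda_P/2}$. For due $P$ this is a rare event.

We will exclude these events by the Local Lemma. Accordingly, all bounds on primed quantities below are asserted for outcomes in which every due part is finished. In such an outcome $x'$ is supported on the ordinary vertices, where
\begin{equation}\label{eq:xprime}
x'_u=x_u\,e^{\delta x(N(u))+a_{P(u)}}\,\ind{$N(u)$ is quiet}\,\ind{$P(u)$ is unfinished}.
\end{equation}
The next lemma bounds sums of such expressions.

\begin{lemma}\label{lem:conc}
For each of at most $\Delta^3$ indices $j$, let $P_j$ be an ordinary part, let $S_j\subseteq V(H)\setminus P_j$ satisfy $x(S_j)\le2K$, and let $\omega_j\ge0$. Suppose that $W>0$ satisfies $\sum_j\omega_j\le W$ and
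\[
\alpha_w\coloneqq\sum_{j:\,w\in S_j}\omega_j\le\Lambda^{-12}W,\qquad\omega(P)\coloneqq\sum_{j:\,P_j=P}\omega_j\le\Lambda^{-20}W
\]
for every alive vertex $w$ and every part $P$. Put
\[
Z=\sum_j\omega_j\,e^{\delta x(S_j)+a_{P_j}}\,\ind{$S_j$ is quiet}\,\ind{$P_j$ is unfinished}.
\]
Then the event $Z>\sum_j\omega_j+\delta W/\Lambda$ is rare.
\end{lemma}

\begin{proof}
Let $Z_1$ be the same sum with ``$P_j$ is quiet'' in place of ``$P_j$ is unfinished''. A \emph{pair} is an ordered pair $(u,w)$ of adjacent alive vertices with $\omega(P(u))>0$. Its weight is $\omega(P(u))$, and it is a \emph{collision} if both vertices are active. Let $Y$ be the total weight of the collisions. An unfinished part is quiet or contains an active vertex with an active neighbor. The exponential factors in $Z$ are at most $3$. Hence $Z\le Z_1+3Y$.

Put $M=\sum_P\omega(P)\min\{\lambda_P,1\}$. Since $a_P-\lambda_P\le-\gamma\min\{\lambda_P,1\}$,
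\begin{equation}\label{eq:mean}
\E Z_1=\sum_P\omega(P)e^{a_P-\lambda_P}\le\sum_j\omega_j-\frac\gamma2M.
\end{equation}
Changing the status of an alive vertex $w$ changes $Z_1$ by at most $c_w=3(\alpha_w+\omega(P(w)))\le4\Lambda^{-12}W$. We have $\sum_w\delta x_w\alpha_w\le2\delta KW$ and $\sum_P\lambda_P\omega(P)\le\Lambda^2W$, so
\[
\sum_w\delta x_wc_w^2\le18\big(2\delta K\Lambda^{-12}+\Lambda^{-18}\big)W^2=O(\Lambda^{-17}W^2).
\]
Lemma~\ref{lem:BD} shows that $Z_1\le\E Z_1+\delta W/(2\Lambda)$, except with probability $e^{-\Omega(\Lambda^3)}$.

Only $\Delta^{O(1)}$ vertices lie in pairs, and each has more than $\Lambda^2$ active neighbors with probability at most $(\delta K)^{\Lambda^2}$. So, except with probability $e^{-\Lambda^2}$, every collision shares a vertex with at most $4\Lambda^2$ collisions, itself included. In that case, choosing collisions greedily in order of decreasing weight gives $Y\le4\Lambda^2Y^*$, where $Y^*$ is the largest weight of a family of vertex-disjoint collisions.

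Let $\rho=\Lambda^{-20}W$. For a pair $f$, let $\omega_f\le\rho$ be its weight and $\pi_f$ the probability that it is a collision. Summing over families $\mathcal F$ of vertex-disjoint pairs, whose members are collisions independently, we get
\[
\E e^{Y^*/\rho}\le\sum_{\mathcal F}\prod_{f\in\mathcal F}\pi_f(e^{\omega_f/\rho}-1)\le\exp\Big(\frac2\rho\sum_f\pi_f\omega_f\Big).
\]
Moreover, $\sum_f\pi_f\omega_f\le\delta K\sum_P\lambda_P\omega(P)\le\delta K\Lambda^2M$. By Markov's inequality, $Y^*\le2\delta K\Lambda^2M+\rho\Lambda^2$ except with probability $e^{-\Lambda^2}$. Outside the exceptional events,
\[
3Y\le24\delta K\Lambda^4M+12\Lambda^{-16}W\le\frac\gamma2M+\frac{\delta W}{2\Lambda}.
\]
Together with \eqref{eq:mean}, this proves the lemma.
\end{proof}

For a layer $H_i$ of type (C) and any set $Q$ of vertices,
\begin{equation}\label{eq:moment}
\sum_wx_w\,x(N_i(w)\cap Q)^s\le\kappa\,x(Q)^s+\kappa^2x(Q)^{s-1}.
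\end{equation}
To see this, expand the left-hand side as a sum over $s$-tuples of alive vertices of $Q$. By \ref{G1}, the tuples with distinct entries contribute at most $\kappa x(Q)^s$. By \eqref{eq:pruned}, the others contribute at most $s^2Kx^*x(Q)^{s-1}$, and $s^2Kx^*\le\kappa^2$ by \eqref{eq:params}.

\begin{lemma}\label{lem:caps}
For each block $Q$ we have $x'(Q)\le1/h'$ outside a rare event. For each small block $Q$ we have $x'(Q)\le\kappa'$ outside a rare event.
\end{lemma}

\begin{proof}
For each ordinary $u\in Q$ we choose a set $T_u\subseteq N(u)$ and put
\[
P_u=P(u),\qquad S_u=N(u)\setminus T_u,\qquad\omega_u=x_ue^{\delta x(T_u)}\le2x_u.
\]
By \eqref{eq:xprime}, $x'(Q)$ is at most the corresponding sum $Z$ of Lemma~\ref{lem:conc}. As $Q$ meets each part at most once, $\omega(P)\le2x^*$. This satisfies the hypothesis on $\omega(P)$ for both choices of $W$ below.

If $Q$ is a block, take $T_u=N(u)\cap Q[u]$ and $W=2/h$. By \ref{G1} we have $\sum_u\omega_u\le e^{\delta/h}/h$, and Lemma~\ref{lem:blocks} gives $\alpha_w\le8\mu x^*$. So Lemma~\ref{lem:conc} applies. Since $\gamma<h\le h_0$, outside a rare event
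\[
x'(Q)\le\frac1h+\frac{\delta}{h^2}+o(\delta)\le\frac1h+\frac\eta{h^2}\le\frac1{h'}.
\]

If $Q$ is a small block of $H_i$, call $w$ \emph{heavy} when $x(N_i(w)\cap Q)>\Lambda^{-12}\kappa$. Let $T_u$ be the set of heavy vertices in $N_i(u)$, and take $W=3\kappa$. By \eqref{eq:moment} and \ref{G2},
\[
\sum_ux_u\,x(T_u)\le\sum_{w\text{ heavy}}x_w\,x(N_i(w)\cap Q)\le\frac{2\kappa^{s+1}}{(\Lambda^{-12}\kappa)^{s-1}}\le2\Lambda^{-10}\kappa.
\]
Thus $\sum_u\omega_u\le(1+o(\delta))\kappa$. If $w\in S_u$, then $uw\notin E(H_i)$ or $w$ is not heavy. So \ref{L1} gives $\alpha_w\le2(\mu x^*+\Lambda^{-12}\kappa)\le\Lambda^{-12}W$. By Lemma~\ref{lem:conc}, outside a rare event $x'(Q)\le(1+o(\delta))\kappa\le\kappa'$.
\end{proof}

The bounds in \ref{G1} limit the weight of the triangles at a vertex.

\begin{lemma}\label{lem:triangles}
Every alive vertex $v$ satisfies
\[
\sum_{u\in N(v)}x_u\,x(N(u)\cap N(v))\le\Big(\frac1h+o(1)\Big)x(N(v)).
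\]
\end{lemma}

\begin{proof}
By \ref{L2}, the triangles not contained in a layer contribute at most $\mu x^*x(N(v))$. Fix a layer $H_i$ and put $z=x(N_i(v))\le K$. In types (A) and (B), the set $N_i(u)\cap N_i(v)$ lies in a block for each $u\in N_i(v)$, so the layer contributes at most $z/h$. In type (C), H\"older's inequality and \eqref{eq:moment} bound its contribution by
\[
z^{1-1/s}\big(\kappa z^s+\kappa^2z^{s-1}\big)^{1/s}\le2K\kappa^{1/s}z\le2K\Lambda^{-11}z.
\]
Summing over the layers proves the lemma.
\end{proof}

\begin{lemma}\label{lem:potential}
For each ordinary part $P$, outside two rare events, either $P$ is finished or both inequalities of Lemma~\ref{lem:nibble} hold for $P$.
\end{lemma}

\begin{proof}
For alive $v\in P$, define the deterministic quantities
\[
\bar B_v=B_v-\eta d_v,\qquad\bar d_v=\frac{d_vh}{h'},\qquad\bar\varphi_v=\varphi(\bar B_v,\bar d_v,h'),\qquad\beta_v=\frac{\bar\varphi_v^2}{\bar B_v}.
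\]
By \eqref{eq:pruned} and Lemma~\ref{lem:phi}, we have $\bar B_v>0$ and $\bar\varphi_v\ge\varphi_v-\eta$. Also $\beta_v\le\beta_v\bar d_v\le\bar\varphi_v\le h_0$.

Suppose that $P$ is unfinished. If $v$ is alive and free, then $B'_v=B_v-\delta x(N(v))\ge\bar B_v$. By convexity,
\[
\varphi'_v\ge\varphi(\bar B_v,d'_v,h')\ge\bar\varphi_v-\beta_v(d'_v-\bar d_v).
\]
Therefore
\begin{equation}\label{eq:linear}
\Phi'_P\ge\sum_{v\in P}\tilde p_v\big(\bar\varphi_v-\gamma+\beta_v(\bar d_v-1)\big)-\sum_{v\in P}\beta_v\tilde p_v\,x'(N(v)).
\end{equation}
We estimate the two sums without conditioning on $P$ being unfinished.

The variables $\tilde p_v$ for $v\in P$ are independent, take values in $[0,2p_v]$, and have means $p_v$. Their coefficients in the first sum are $O(1)$, and $\sum_{v\in P}p_v^2\le2p^*\le\Lambda^{-50}$. By Hoeffding's inequality, outside one rare event, both the first sum and $\sum_{v\in P}\tilde p_v$ are within $\delta/\Lambda$ of their means. This gives the bound on $\sigma'_P$.

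For the second sum, use an index $j=(v,u)$ for each alive $v\in P$ and each ordinary $u\in N(v)$. Put
\[
P_j=P(u),\qquad S_j=(N(u)\cup N(v))\setminus\{u\},\qquad\omega_j=\beta_vp_vx_u\,e^{\delta x_u+\delta x(N(u)\cap N(v))}.
\]
The set $S_j$ avoids $P(u)$ because $H$ is a cover. By \eqref{eq:xprime}, the second sum in \eqref{eq:linear} is at most the corresponding sum $Z$. The exponent in $\omega_j$ is $o(1)$, so Lemma~\ref{lem:triangles} gives, for each $v$,
\begin{equation}\label{eq:drift}
\sum_u\omega_{(v,u)}\le\beta_vp_v(d_v-1)\Big(1+\frac\delta h+o(\delta)\Big)\le\beta_vp_v(d_v-1)\frac h{h'}\le\beta_vp_v(\bar d_v-1).
\end{equation}
The right-hand side is at most $h_0p_v$, so we take $W=2h_0$.

An alive vertex $w$ is adjacent to at most one $v\in P$, and so is each $u\in N(w)$. Hence $\alpha_w\le h_0p^*+2h_0p^*K$. Each $v\in P$ has at most one neighbor in a given part $P'$, so $\omega(P')\le2h_0x^*\sigma_P\le4h_0x^*$. Thus Lemma~\ref{lem:conc} applies. By \eqref{eq:drift}, outside a rare event the second sum is at most $\sum_{v\in P}\beta_vp_v(\bar d_v-1)+2h_0\delta/\Lambda$.

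The terms involving $\beta_v$ in \eqref{eq:linear} now cancel, and
\[
\Phi'_P\ge\sum_{v\in P}p_v(\bar\varphi_v-\gamma)-\frac{3h_0\delta}\Lambda\ge\Phi_P-\eta\sigma_P-\frac{3h_0\delta}\Lambda.
\]
The last step uses that the state is pruned.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nibble}]
Consider the events that a due part is unfinished, together with the rare events specified in the proofs of Lemmas~\ref{lem:caps} and~\ref{lem:potential}. Each belongs to a part, where the event for a non-empty block or small block is assigned to any part meeting it. A vertex lies in $\Delta^{O(1)}$ blocks and small blocks, so each part receives $\Delta^{O(1)}$ events.

Join two parts if $H$ has an edge between them. The resulting graph has maximum degree at most $q\Delta\le3\Delta^2$. Each event is determined by the activations in parts within distance $3$ of its own. So it is mutually independent of all but $\Delta^{O(1)}$ other events, and by Lemma~\ref{lem:LLL} there is a positive probability that none occurs.

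It remains to check that the output is then a state. By \eqref{eq:pruned}, $h'>0$ and $\delta x(N(v))<B_v$ for alive $v$, so $p'_v\le p^*$. Each $P\in\cU'$ is ordinary and satisfies $\sigma_P\ge\Phi_P/h_0\ge\gamma/h_0$. Hence
\[
r'_P\ge\frac{r_P}e>\frac{\delta\sigma_P}{e\Lambda^2}\ge\Lambda^{-9}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:iterate}

Initially let $\cU$ consist of all parts, and put $p_v=1/F$, $r_P=1$, $h=h_0$ and $\kappa=\Lambda^{1-12s}$. Condition \ref{G1} follows from \eqref{eq:params}. Every vertex satisfies
\[
\frac1{\varphi_v}\le\frac{t_0}F+\frac{1+\Delta/F}{B_0}=1+\frac1{B_0}.
\]
Since $\gamma\le1/20$, every part has
\begin{equation}\label{eq:initial}
\sigma_P=\frac qF\le\frac32\qquad\text{and}\qquad\Phi_P\ge(1+8\gamma)(1-\gamma-o(1))\ge1+6\gamma.
\end{equation}
So the initial state is good.

As long as the state is good and $\cU\ne\emptyset$, perform the following round. First set $p_v=0$ for all alive $v$ with $\varphi_v\le\gamma$. This increases no $x_v$ or $\sigma_P$, and decreases no $\Phi_P$ and no remaining $\varphi_v$. The result is therefore a pruned good state. Then apply Procedure~\ref{proc}, choosing an outcome given by Lemma~\ref{lem:nibble}.

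Each round starts with $h>\gamma$ and lowers $h$ by $\eta$. So there are at most $h_0/\eta$ rounds.

\begin{lemma}\label{lem:good}
The state is good after every round.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:nibble} gives \ref{G1}. The bound on the number of rounds gives $\kappa\le e^{h_0}\Lambda^{1-12s}\le\Lambda^{2-12s}$ and $\sigma_P\le3/2+h_0/\Lambda\le2$.

Let $P$ be a part that is still unfinished. Let $\sigma^{(j)}$, $r^{(j)}$ and $\lambda^{(j)}$ be its parameters in round $j$, after pruning. By \eqref{eq:initial} and Lemma~\ref{lem:nibble},
\begin{equation}\label{eq:total}
\Phi_P\ge1+6\gamma-\sum_j\eta\sigma^{(j)}-\frac{3h_0^2}\Lambda,
\end{equation}
where the sum is over the rounds performed so far.

In a round with $\lambda^{(j)}\le\gamma$,
\[
r^{(j)}-r^{(j+1)}=r^{(j)}\big(1-e^{-(1-\gamma)\lambda^{(j)}}\big)\ge(1-2\gamma)r^{(j)}\lambda^{(j)}=(1-2\gamma)\delta\sigma^{(j)}.
\]
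Since $r_P$ starts at $1$ and never increases, these rounds contribute at most $(1+\gamma)/(1-2\gamma)\le1+4\gamma$ to the sum in \eqref{eq:total}.

Every other round multiplies $r_P$ by at most $e^{-\gamma/2}$. As $r_P\ge\Lambda^{-9}$, there are at most $18\gamma^{-1}\log\Lambda$ such rounds. Each contributes at most $2\eta$, so together they contribute $o(1)$. Hence $\Phi_P\ge2\gamma-o(1)\ge\gamma$.
\end{proof}

The process stops after finitely many rounds, and by Lemma~\ref{lem:good} it can stop only when $\cU=\emptyset$. By then exactly one vertex has been selected in each part. Vertices selected in the same round are non-adjacent. The neighbors of a selected vertex have weight zero in all later rounds, so they are never selected. The selected vertices therefore form an independent transversal, which proves Theorem~\ref{thm:main}.\qed

\end{document}
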